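\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\Wb}{W^{1,p}_0(\Omega)\cap L^\infty(\Omega)}
\newcommand{\Wd}{W^{-1,p'}(\Omega)}
\newcommand{\Tp}{\mathcal{T}^{1,p}_0(\Omega)}
\newcommand{\Mb}{\mathcal{M}_b(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Fredholm alternative with arbitrary measure data]{The Fredholm alternative for quasilinear elliptic equations with arbitrary measure data}
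\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear elliptic equations, measure data, renormalized solutions, Fredholm alternative, Landesman--Lazer conditions}
\subjclass[2020]{35J62, 35R06, 47H11}

\begin{abstract}
We prove a Fredholm alternative for noncoercive quasilinear elliptic equations whose datum is an arbitrary bounded Radon measure. The operator need not have a limit at infinity, and its lower order coefficients range over critical Lorentz spaces, with no restriction on size or sign. At resonance, we obtain a Landesman--Lazer theorem for the $p$-Laplacian, again for arbitrary measures.
\end{abstract}
\maketitle

\section{Introduction}
Given a bounded open set $\Omega\subseteq\R^N$, $N\geq2$, and Carath\'eodory functions
\[
a:\Omega\times(\R\times\R^N)\to\R^N\,,\qquad b:\Omega\times(\R\times\R^N)\to\R
\]
with growth of order $p-1$, this paper studies the solvability of
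\begin{equation}\label{eq:main}
\begin{cases}
-\dvg[a(x,u,\nabla u)]+b(x,u,\nabla u)=\mu-\dvg F&\qquad\text{in $\Omega$}\,,\\
u=0&\qquad\text{on $\partial\Omega$}\,.
\end{cases}
\end{equation}
Here $F\in L^{p'}(\Omega;\R^N)$, while $\mu$ is any element of the space $\Mb$ of signed Radon measures with finite total variation.

For coercive equations, entropy solutions were obtained in \cite{B6,BGO} when $\mu$ is \emph{diffuse}, that is, when it vanishes on the sets of zero $p$-capacity. General measures are covered by the renormalized solutions of \cite{DMOP}. Lower order terms were then added in \cite{BMMP,GM}, with coefficients in Lorentz spaces, and in \cite{AHBV}, below the first eigenvalue. In these papers, structure, sign or smallness conditions keep the operator from crossing its spectrum.

Without such conditions, the classical theory concerns data in $\Wd$. For these we refer to \cite{FNSS,BDGK} on the nonlinear Fredholm alternative, and to \cite{BDK,AO,AG,Takac,Bobkov} on resonance at the first eigenvalue. For $L^1$ data and a linear principal part, see \cite{Orsina}.

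The closest result to ours is due to Colturato and Degiovanni \cite[Theorem~1.1]{CD}. They assume that $a$ is independent of $u$, that the coefficients in the growth condition on $b$ are bounded, and that the operator has an odd homogeneous limit at infinity with strictly monotone principal part. They prove that either the limit problem has a nontrivial solution, or \eqref{eq:main} with $F=0$ is solvable for every diffuse $\mu$. Their later work \cite{CD2} on jumping nonlinearities is also confined to diffuse measures.

We remove the restriction on $\mu$, the boundedness of the coefficients and the existence of a limit operator, and we let $a$ depend on $u$. Our hypotheses are the following, with $1<p\leq N$.
\begin{itemize}
\item[$(i)$] There are $\nu>0$, $\beta\geq0$ and nonnegative functions $\alpha_0,\alpha_2\in L^1(\Omega)$, $\alpha_1\in L^{p'}(\Omega)$, $\gamma$, $c$, $d$ such that, for a.e.\ $x$ and all $s,\xi$,
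\begin{align*}
&a(x,s,\xi)\cdot\xi\geq\nu|\xi|^p-\gamma(x)^p|s|^p-\alpha_0(x)\,,\\
&|a(x,s,\xi)|\leq\alpha_1(x)+\gamma(x)^{p-1}|s|^{p-1}+\beta|\xi|^{p-1}\,,\\
&|b(x,s,\xi)|\leq\alpha_2(x)+c(x)|s|^{p-1}+d(x)|\xi|^{p-1}\,.
\end{align*}
If $p<N$, then $c\in L^{N/p,1}(\Omega)$, $d\in L^{N,1}(\Omega)$ and $\gamma$ lies in the closure of $L^\infty(\Omega)$ in $L^{N,\infty}(\Omega)$. If $p=N$, then $\gamma^N,c,d^N\in L^q(\Omega)$ for some $q>1$.
\item[$(ii)$] For a.e.\ $x$, all $s$ and all $\xi\neq\eta$,
\[
[a(x,s,\xi)-a(x,s,\eta)]\cdot(\xi-\eta)>0\,.
\]
\item[$(iii)$] For a.e.\ $x$,
\[
\lim_{|s|+|\xi|\to\infty}\frac{|a(x,s,\xi)+a(x,-s,-\xi)|+|b(x,s,\xi)+b(x,-s,-\xi)|}{(|s|+|\xi|)^{p-1}}=0\,.
\]
\end{itemize}
Let $\hat b(x,s,\xi)$ be the truncation of $b(x,s,\xi)$ at the levels $\pm(c(x)|s|^{p-1}+d(x)|\xi|^{p-1})$, so that $|b-\hat b|\leq\alpha_2$. Then
\[
A(u)=-\dvg[a(x,u,\nabla u)]+\hat b(x,u,\nabla u)
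\]
maps $\W$ into $\Wd$. The size of the data will be measured by
\[
m=m(\mu,F)=1+|\mu|(\Omega)+\|F\|_{p'}\,,
\]
and $T_k(s)=\max\{-k,\min\{s,k\}\}$ is the usual truncation. Our main result reads as follows.

\begin{thm}\label{thm:main}
If $(i)$--$(iii)$ are satisfied, then exactly one of these two cases occurs:
\begin{itemize}
\item[$(a)$] there is a sequence $(u_n)$ in $\W$ with
\[
\|\nabla u_n\|_p\to\infty\,,\qquad\frac{\|A(u_n)\|_{-1,p'}}{\|\nabla u_n\|_p^{p-1}}\to0\,;
\]
\item[$(b)$] for all $\mu\in\Mb$ and $F\in L^{p'}(\Omega;\R^N)$, problem \eqref{eq:main} has a renormalized solution (Definition~\ref{defn:ren}), and all its renormalized solutions satisfy
\begin{equation}\label{eq:est}
\int_\Omega|\nabla T_k(u)|^p\,dx\leq C\,(k\,m+m^{p'})\qquad\forall k>0\,,
\end{equation}
with $C$ independent of $\mu$, $F$, $u$ and $k$.
\end{itemize}
\end{thm}

For $p<N$, \eqref{eq:est} bounds $|u|^{p-1}$ in $L^{\frac N{N-p},\infty}$ and $|\nabla u|^{p-1}$ in $L^{\frac N{N-1},\infty}$ by a multiple of $m$, as in the coercive case. The second index $1$ in the assumptions on $c$ and $d$ cannot be increased (Remark~\ref{rem:sharp}). Hypothesis $(iii)$ serves only to show that a degree is not zero; Theorem~\ref{thm:index} is a version with no symmetry.

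Case $(a)$ is an asymptotic spectral condition of the kind introduced in \cite{FMV}. When there is a limit operator, it takes the familiar form.

\begin{cor}\label{cor:limit}
Assume $(i)$ and $(ii)$. Suppose that, for a.e.\ $x$,
\[
\frac{a(x,\tau_ns_n,\tau_n\xi_n)}{\tau_n^{p-1}}\to a_\infty(x,s,\xi)\,,\qquad
\frac{b(x,\tau_ns_n,\tau_n\xi_n)}{\tau_n^{p-1}}\to b_\infty(x,s,\xi)
\]
as $\tau_n\to+\infty$ and $(s_n,\xi_n)\to(s,\xi)$, where $a_\infty,b_\infty$ are Carath\'eodory functions, odd in $(s,\xi)$, and $a_\infty$ satisfies $(ii)$. Then $(b)$ of Theorem~\ref{thm:main} holds if and only if
\begin{equation}\label{eq:limit}
-\dvg[a_\infty(x,v,\nabla v)]+b_\infty(x,v,\nabla v)=0
\end{equation}
has no solution $v\in\W\setminus\{0\}$.
\end{cor}

For diffuse measures our solutions are entropy solutions, so this corollary already contains the theorem of \cite{CD} for $p\leq N$. It shows that $-\Delta_pu-\lambda|u|^{p-2}u=\mu$ is solvable for every $\mu\in\Mb$ as soon as $\lambda$ is not an eigenvalue. We can also treat the first eigenvalue $\lambda_1$, whose positive eigenfunction is denoted by $\varphi$.

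\begin{thm}\label{thm:LL}
Let $\Omega$ be connected, with boundary of class $C^2$. Let $g:\Omega\times\R\to\R$ be a Carath\'eodory function such that $|g(x,s)|\leq\alpha_2(x)$ with $\alpha_2\in L^1(\Omega)$, and such that $g(x,s)\to g_\pm(x)$ as $s\to\pm\infty$, for a.e.\ $x$. If $\mu\in\Mb$ and $\int_\Omega\varphi\,d\mu$ lies strictly between $\int_\Omega g_-\varphi\,dx$ and $\int_\Omega g_+\varphi\,dx$, in either order, then
\[
-\Delta_pu-\lambda_1|u|^{p-2}u+g(x,u)=\mu\quad\text{in $\Omega$}\,,\qquad u=0\quad\text{on $\partial\Omega$}
\]
has a renormalized solution.
\end{thm}

For $p\neq2$, we are not aware of such a result even for a general $\mu\in L^1(\Omega)$.

The degree constructed in \cite{CD} relies on the decomposition of $\mu$ in $L^1+W^{-1,p'}$, which characterizes diffuse measures. The a priori bound there relies on the limit problem and on a bootstrap argument, which needs subcritical coefficients. We follow another route. We show that, if a solution is large compared with its data, then one of its truncations is an approximate zero of $A$ \emph{in the norm of} $\Wd$. This turns an estimate in the energy space into an estimate for measure data, and the ordinary degree for maps of class $(S)_+$ is then sufficient.

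Section~\ref{sect:ren} introduces renormalized solutions. In Section~\ref{sect:tools} we state three tools, from which Theorems~\ref{thm:main} and~\ref{thm:LL} are deduced in Sections~\ref{sect:main} and~\ref{sect:LL}. The tools are proved in the last two sections.

The case $p>N$ is left aside, because then $\Mb\subseteq\Wd$. We write $\|\cdot\|_{-1,p'}$ for the norm dual to $\|\nabla\cdot\|_p$, $|E|$ for the Lebesgue measure of $E$, and $a[u]$, $b[u]$ for $a(x,u,\nabla u)$, $b(x,u,\nabla u)$. Unless otherwise indicated, integrals are taken over $\Omega$ with respect to the Lebesgue measure. The constant $C$ may change from line to line.

\section{Renormalized solutions}\label{sect:ren}
Hypotheses $(i)$ and $(ii)$ are in force throughout the paper. As in \cite{B6}, $\Tp$ consists of the measurable, a.e.\ finite functions $u$ with $T_k(u)\in\W$ for all $k>0$; the gradient is defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. We set
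\begin{gather*}
M_k(u)=\sup_{t\geq k}\frac1t\int|\nabla T_t(u)|^p\,,\qquad\Gamma=1+\gamma^p+c+d^p\,,\\
Q(u)=(1+c+\gamma^{p-1})|u|^{p-1}+(1+d)|\nabla u|^{p-1}\,.
\end{gather*}
If $M_1(u)$ is finite, so is every $M_k(u)$, and Poincar\'e's inequality gives
\begin{equation}\label{eq:level}
|\{|u|\geq j\}|\leq C\,M_1(u)\,j^{1-p}\qquad\forall j\geq1\,.
\end{equation}
Let $\kappa=N/(N-p)$ if $p<N$, and fix any $\kappa\in\,]q',\infty[$ if $p=N$. Define $\kappa_1$ by $\kappa_1'=p\kappa'$; thus $\kappa_1=N/(N-1)$ if $p<N$. The next result localizes the level set estimates of \cite{B6}.

\begin{prop}\label{prop:omega}
There is a bounded nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0^+$, such that, for all measurable $E\subseteq\Omega$, $v\in\W$, $k>0$ and $u\in\Tp$ with $M_1(u)<\infty$:
\begin{itemize}
\item[$(a)$] $\int_E\Gamma|v|^p\leq\omega(|E|)\,\|\nabla v\|_p^p$;
\item[$(b)$] $\int_{E\cap\{|u|\geq k\}}Q(u)\leq\omega(|E|)\,M_k(u)$;
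\item[$(c)$] $\int_EQ(u)\leq\omega(|E|)\,(k^{p-1}+M_k(u))$;
\item[$(d)$] $\||u|^{p-1}\|_{L^{\kappa,\infty}}+\||\nabla u|^{p-1}\|_{L^{\kappa_1,\infty}}\leq C\,(k^{p-1}+M_k(u))$.
\end{itemize}
\end{prop}
\begin{proof}
By $(i)$, the norms
\[
\|\chi_E\Gamma\|_{L^{\kappa',\infty}}\,,\qquad\|\chi_E(1+c+\gamma^{p-1})\|_{L^{\kappa',1}}\,,\qquad\|\chi_E(1+d)\|_{L^{\kappa_1',1}}
\]
are bounded and tend to $0$ with $|E|$. So $(a)$ follows from the embedding of $\W$ into $L^{p\kappa,p}(\Omega)$ and H\"older's inequality in Lorentz spaces \cite{ONeil}.

Let $M=M_k(u)$ and $S=\{|u|\geq k\}$. Sobolev's inequality for $T_t(u)$ gives
\[
|S\cap\{|u|\geq t\}|\leq C(Mt^{1-p})^\kappa
\]
for $t\geq k$, and hence for all $t>0$. Since $S\cap\{|u|<t\}$ is empty for $t\leq k$, we also have
\[
|S\cap\{|\nabla u|\geq\sigma\}|\leq C(Mt^{1-p})^\kappa+Mt\sigma^{-p}\qquad\forall t,\sigma>0\,.
\]
The choice of $t$ that balances the two terms yields the bound $C(M\sigma^{1-p})^{\kappa_1}$. Therefore
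\[
\|\chi_S|u|^{p-1}\|_{L^{\kappa,\infty}}+\|\chi_S|\nabla u|^{p-1}\|_{L^{\kappa_1,\infty}}\leq CM\,,
\]
and H\"older's inequality gives $(b)$. Outside $S$ we have $|u|<k$, and the $L^{p'}$-norm of $|\nabla u|^{p-1}$ is at most $(kM)^{1/p'}\leq k^{p-1}+M$. As $\kappa_1<p'$, we get $(d)$, and then $(c)$.
\end{proof}

By $(a)$ and Vitali's theorem, $\W$ is compactly embedded in $L^p(\Omega,\Gamma\,dx)$. By $(c)$, the functions $a[u]$ and $b[u]$ are equi-integrable as long as $M_1(u)$ stays bounded.

Each $\mu\in\Mb$ is uniquely written as $\mu=\mu_d+\mu_s$, where $\mu_d$ is diffuse and $\mu_s=\mu_s^+-\mu_s^-$ is concentrated on a set of zero $p$-capacity. Sobolev functions are identified with their quasi continuous representatives.

\begin{defn}\label{defn:ren}
A \emph{renormalized solution} of \eqref{eq:main} is a function $u\in\Tp$ with $M_1(u)<\infty$ such that
\begin{equation}\label{eq:R1}
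\int(a[u]-F)\cdot\nabla v+\int b[u]\,v=\int v\,d\mu_d
\end{equation}
for every $v\in\Wb$ which vanishes a.e.\ on $\{|u|\geq k\}$ for some $k$, and such that
\begin{equation}\label{eq:R2}
\lim_{j\to\infty}\frac1j\int_{\{j<\pm u<2j\}}\phi\;a[u]\cdot\nabla u=\int\phi\,d\mu_s^\pm
\end{equation}
for every bounded continuous $\phi:\Omega\to\R$.
\end{defn}

This is one of the equivalent formulations of \cite{DMOP}, written for our operator. The requirement $M_1(u)<\infty$ holds for all the solutions considered there, and here it makes $a[u]$ and $b[u]$ summable.

It is convenient to introduce the nonnegative functions
\[
\Lambda_{j,\pm}(u)=\frac1j\,(a[u]\cdot\nabla u)^+\,\chi_{\{j<\pm u<2j\}}\,.
\]
For every fixed $G\in L^{p'}(\Omega;\R^N)$ we have
\begin{equation}\label{eq:Lambda}
\lim_{j\to\infty}\Bigl\|\frac1j\,(a[u]-G)\cdot\nabla u\,\chi_{\{j<\pm u<2j\}}-\Lambda_{j,\pm}(u)\Bigr\|_1=0\,,
\end{equation}
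uniformly on $\{u:M_1(u)\leq M\}$. Indeed, by $(i)$, \eqref{eq:level} and Proposition~\ref{prop:omega}$(a)$, this norm does not exceed
\[
2M\,\omega(CMj^{1-p})+j^{-1}\|\alpha_0\|_1+j^{-1}\|G\|_{p'}(2jM)^{1/p}\,.
\]
We will often use the cut-off $\theta_j(s)=\min\{1,(2-|s|/j)^+\}$.

\begin{prop}\label{prop:ren}
A renormalized solution $u$ of \eqref{eq:main} solves the equation in the sense of distributions and satisfies
\begin{equation}\label{eq:energy}
\int(a[u]-F)\cdot\nabla T_k(u)+\int b[u]\,T_k(u)\leq k\,|\mu|(\Omega)\qquad\forall k>0\,.
\end{equation}
If $\mu$ is diffuse, then \eqref{eq:R1} also holds for $v=T_k(u-\phi)$ with $\phi\in C_c^\infty(\Omega)$, so that $u$ is an entropy solution.
\end{prop}
\begin{proof}
Since $\|\nabla\theta_j(u)\|_p^p\leq2M_1(u)j^{1-p}$, the functions $\theta_j(u)$ increase to $1$ quasi everywhere, hence $|\mu_d|$-a.e. Take $v=\theta_j(u)\zeta$ in \eqref{eq:R1}, where $\zeta$ is in turn $\phi$, $T_k(u)$ and $T_k(u-\phi)$, and let $j\to\infty$. By \eqref{eq:R2} and \eqref{eq:Lambda}, the term containing $\theta_j'$ tends respectively to $-\int\phi\,d\mu_s$, to $-k|\mu_s|(\Omega)$ and, when $\mu_s=0$, to $0$. The other terms converge by dominated convergence.
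\end{proof}

In the setting of \cite{CD}, such an entropy solution belongs to the space $\Phi^{1,p}_0(\Omega)$ used there, by \cite[Theorem~2.6]{CD}. Note also that, if $\mu$ is diffuse, any $u\in\W$ which satisfies \eqref{eq:R1} for all $v\in\Wb$ is a renormalized solution, because $a[u]\cdot\nabla u\in L^1(\Omega)$.

\section{From the energy space to measure data}\label{sect:tools}
For $w\in\W$, let $e(w)=\alpha_0+\alpha_1^{p'}+\Gamma|w|^p+|\nabla w|^p$. Hypothesis $(i)$ gives
\begin{equation}\label{eq:pointwise}
|a[w]|+\Gamma^{-1/p}\,|\hat b[w]|\leq C\,e(w)^{1/p'}\,.
\end{equation}
By Proposition~\ref{prop:omega}$(a)$ and Vitali's theorem, $A$ is bounded on bounded sets and continuous, and
\begin{equation}\label{eq:local}
|\langle A(w),v\rangle|\leq C\Bigl(\int_{\{v\neq0\}}e(w)\Bigr)^{1/p'}\|\nabla v\|_p\qquad\forall v,w\in\W\,.
\end{equation}
We need a form of the classical lemma of Leray and Lions \cite{LL}.

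\begin{lem}\label{lem:S}
Let $a_n$ and $a_*$ be Carath\'eodory functions satisfying the conditions imposed on $a$ in $(i)$ and $(ii)$, with the same data. Assume that, for a.e.\ $x$, $a_n(x,s_n,\xi_n)\to a_*(x,s,\xi)$ whenever $(s_n,\xi_n)\to(s,\xi)$. Then:
\begin{itemize}
\item[$(a)$] for a.e.\ $x$, if $s_n\to s$ and $D_n=[a_n(x,s_n,\xi_n)-a_n(x,s_n,\xi)]\cdot(\xi_n-\xi)\to0$, then $\xi_n\to\xi$;
\item[$(b)$] if $u_n\rightharpoonup u$ in $\W$ and $\limsup_n\int a_n[u_n]\cdot\nabla(u_n-u)\leq0$, then $u_n\to u$ strongly.
\end{itemize}
\end{lem}
\begin{proof}
Young's inequality gives
\[
|\xi_n|^p\leq C\,(D_n+\alpha_0+\alpha_1^{p'}+\gamma^p|s_n|^p+|\xi|^p)\,.
\]
So in $(a)$ the sequence $(\xi_n)$ is bounded, and by $(ii)$ for $a_*$ its only cluster point is $\xi$. In $(b)$, Vitali's theorem shows that $a_n(x,u_n,\nabla u)\to a_*[u]$ in $L^{p'}$. Hence $D_n$, evaluated at $s_n=u_n$, $\xi_n=\nabla u_n$, $\xi=\nabla u$, tends to $0$ in $L^1$. Then $\nabla u_n\to\nabla u$ in measure by $(a)$, and $(|\nabla u_n|^p)$ is equi-integrable by the inequality above.
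\end{proof}

A family of maps $H_t:\W\to\Wd$, with $t$ in a compact interval, is \emph{of class $(S)_+$} if $t_n\to t$, $u_n\rightharpoonup u$ and $\limsup_n\langle H_{t_n}(u_n),u_n-u\rangle\leq0$ imply $u_n\to u$. A continuous map of class $(S)_+$ with no zero on the boundary of a ball centered at $0$ has an integer degree on that ball. The degree vanishes if the map has no zero in the ball, is odd if the map is odd, and is constant along continuous homotopies of class $(S)_+$ with no zero on the boundary (see \cite{Browder,Skrypnik} or \cite[Section~6]{CD}).

By \eqref{eq:pointwise} and the compact embedding into $L^p(\Omega,\Gamma\,dx)$, we have $\int\hat b[u_n](u_n-u)\to0$ when $u_n\rightharpoonup u$. So $A$ is of class $(S)_+$ by Lemma~\ref{lem:S}. The same reasoning applies to all the homotopies used below.

\begin{defn}
We call $A$ \emph{nonresonant} if case $(a)$ of Theorem~\ref{thm:main} does not occur. Then $\|A(u)\|_{-1,p'}\to\infty$ as $\|\nabla u\|_p\to\infty$, and $A$ has the same degree on all large balls. We denote it by $\ind(A)$.
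\end{defn}

We now state our three tools. The first two are proved in Section~\ref{sect:trunc} and use only $(i)$.

\begin{thm}[Estimate of the truncations]\label{thm:garding}
There are $\delta\in\,]0,|\Omega|[$ and $C>0$, depending only on $\Omega$, $p$ and the data in $(i)$, with the following property. If $u$ is a renormalized solution of \eqref{eq:main} and
\[
h(u)=\inf\bigl\{h\geq0:\ |\{|u|>h\}|\leq\delta\bigr\}\,,
\]
then
\[
\int|\nabla T_k(u)|^p\leq C\,\bigl(h(u)^p+m^{p'}+k\,m\bigr)\qquad\forall k>0\,.
\]
\end{thm}

\begin{thm}[Truncations of large solutions]\label{thm:transfer}
Let $u_n$ be a renormalized solution of \eqref{eq:main} with data $\mu_n$, $F_n$, and let $h_n=h(u_n)$. Assume that $h_n^{p-1}/m(\mu_n,F_n)\to\infty$. Then there are truncations $w_n=T_{2k_n}(u_n)$ such that, as $n\to\infty$,
\[
C^{-1}h_n\leq\|\nabla w_n\|_p\leq Ch_n\,,\qquad|\{w_n\neq u_n\}|\to0\,,\qquad\|A(w_n)\|_{-1,p'}=o(h_n^{p-1})\,.
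\]
\end{thm}

The third tool concerns an approximation of a given $\mu\in\Mb$. By \cite[Theorem~2.1]{BGO}, there are $f\in L^1(\Omega)$ and $G\in L^{p'}(\Omega;\R^N)$ with
\[
\int v\,d\mu_d=\int(fv+G\cdot\nabla v)\qquad\forall v\in\Wb\,.
\]
Restricting $\mu_s^\pm$ to compact sets and mollifying, we find nonnegative $\rho_{n,\pm}\in L^\infty(\Omega)$ with $\int\phi\,\rho_{n,\pm}\to\int\phi\,d\mu_s^\pm$ for all bounded continuous $\phi$. Set
\begin{equation}\label{eq:mun}
\mu_n=\mu_d+\bigl(T_n(f)-f+\rho_{n,+}-\rho_{n,-}\bigr)\,dx\,.
\end{equation}
Each $\mu_n$ is diffuse and acts on $\Wb$ as an element of $\Wd$. Moreover $\sup_n|\mu_n|(\Omega)<\infty$, and $\int\phi\,d\mu_n\to\int\phi\,d\mu$ for all bounded continuous $\phi$.

\begin{thm}[Compactness]\label{thm:comp}
Let $b_n$ be Carath\'eodory functions satisfying the bound on $b$ in $(i)$ and such that, for a.e.\ $x$, $b_n(x,s_n,\xi_n)\to b(x,s,\xi)$ whenever $(s_n,\xi_n)\to(s,\xi)$. Let $\mu_n$ be given by \eqref{eq:mun} and let $u_n\in\W$ satisfy
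\begin{equation}\label{eq:approx}
\int(a[u_n]-F)\cdot\nabla v+\int b_n[u_n]\,v=\int v\,d\mu_n\qquad\forall v\in\Wb\,.
\end{equation}
If $\sup_nM_1(u_n)<\infty$, then a subsequence of $(u_n)$ converges a.e.\ to a renormalized solution of \eqref{eq:main}.
\end{thm}

The proof is in Section~\ref{sect:limit}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}
\begin{lem}\label{lem:solv}
Let $A$ be nonresonant with $\ind(A)\neq0$. For every bounded Carath\'eodory function $r(x,s,\xi)$ and every $\ell\in\Wd$, there is $u\in\W$ with $A(u)+r[u]=\ell$.
\end{lem}
\begin{proof}
The homotopy $A(u)+t(r[u]-\ell)$, $0\leq t\leq1$, is continuous and of class $(S)_+$. It has no zero on large spheres, because $r[u]-\ell$ is bounded in $\Wd$ independently of $u$.
\end{proof}

\begin{thm}\label{thm:index}
Under $(i)$ and $(ii)$ alone, the following facts hold:
\begin{itemize}
\item[$(a)$] $A$ is nonresonant if and only if there is $C$ such that \eqref{eq:est} holds for all $\mu$, $F$ and all renormalized solutions of \eqref{eq:main};
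\item[$(b)$] if $A$ is nonresonant and $\ind(A)\neq0$, then \eqref{eq:main} has a renormalized solution for all $\mu\in\Mb$ and $F\in L^{p'}(\Omega;\R^N)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $A$ be nonresonant. By Theorem~\ref{thm:transfer}, the quotient $h(u)^{p-1}/m(\mu,F)$ is bounded over all data and all renormalized solutions. Then \eqref{eq:est} follows from Theorem~\ref{thm:garding}.

Conversely, assume \eqref{eq:est} and suppose that $\tau_n=\|\nabla u_n\|_p\to\infty$ and $\|A(u_n)\|_{-1,p'}=o(\tau_n^{p-1})$. Write $A(u_n)=-\dvg F_n$ with $\|F_n\|_{p'}=\|A(u_n)\|_{-1,p'}$. Then $u_n$ is a renormalized solution with data $(b[u_n]-\hat b[u_n])\,dx$ and $F_n$, for which $m=o(\tau_n^{p-1})$. Let $v_n=u_n/\tau_n$. From \eqref{eq:est} with $k=\tau_n$ we get $T_1(v_n)\to0$ in $\W$. Hence $v_n\rightharpoonup0$ and $\int\Gamma|v_n|^p\to0$. By $(i)$ and \eqref{eq:pointwise},
\[
\tau_n^{-p}\langle A(u_n),u_n\rangle\geq\nu-o(1)\,,
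\]
while the left hand side tends to $0$. This contradiction proves $(a)$.

To prove $(b)$, take $\mu_n$ as in \eqref{eq:mun} and $b_n=\hat b+T_n(b-\hat b)$. Lemma~\ref{lem:solv} provides a solution $u_n$ of \eqref{eq:approx}. It is a renormalized solution of \eqref{eq:main} with $\mu$ replaced by $\mu_n+(b[u_n]-b_n[u_n])\,dx$. The total variation of this measure is at most $|\mu_n|(\Omega)+\|\alpha_2\|_1$. So $M_1(u_n)$ is bounded by \eqref{eq:est}, and Theorem~\ref{thm:comp} applies.
\end{proof}

In particular, nonresonance does not depend on the functions $c,d$ used to define $\hat b$. In the next lemma some care is needed, because $(iii)$ is not uniform in $x$.

\begin{lem}\label{lem:odd}
If $(iii)$ holds and $A$ is nonresonant, then $\ind(A)$ is odd.
\end{lem}
\begin{proof}
For $0\leq t\leq1/2$, let $H_t(u)=(1-t)A(u)-tA(-u)$. Its principal part
\[
a_t(x,s,\xi)=(1-t)\,a(x,s,\xi)-t\,a(x,-s,-\xi)
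\]
satisfies $(i)$ and $(ii)$ with the same data as $a$. So $H$ is a continuous homotopy of class $(S)_+$ from $A$ to the odd map $H_{1/2}$, and it suffices to show that its zeros are bounded. Suppose that $H_{t_n}(u_n)=0$ with $\tau_n=\|\nabla u_n\|_p\to\infty$, and that $v_n=u_n/\tau_n\rightharpoonup v$.

We first show that $(|\nabla v_n|^p)$ is equi-integrable along a subsequence. Extend $v_n-v$ by zero to a ball $B\supseteq\overline\Omega$. By the decomposition lemma \cite[Lemma~1.2]{FMP}, a bounded sequence in $W^{1,p}(B)$ has a subsequence which coincides, outside sets whose measure tends to $0$, with functions $y_n\in W^{1,p}(B)$ such that $(|\nabla y_n|^p)$ is equi-integrable. Apply this to $v_n-v$. Then $y_n\to0$ in measure, hence in $L^p(B)$ by the theorems of Poincar\'e and Rellich. Choose $\psi_n\in C_c^\infty(\Omega)$ with $0\leq\psi_n\leq1$ and with $|\Omega\cap\{\psi_n\neq1\}|\to0$ so slowly that $\|y_n\nabla\psi_n\|_p\to0$. Then $\tilde v_n=v+\psi_ny_n$ belongs to $\W$, the sequence $(|\nabla\tilde v_n|^p)$ is equi-integrable, and $E_n=\{\tilde v_n\neq v_n\}$ satisfies $|E_n|\to0$.

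Testing $\tau_n^{1-p}H_{t_n}(u_n)=0$ with $v_n-\tilde v_n$ and using \eqref{eq:pointwise}, we find
\begin{multline*}
\nu\int_{E_n}|\nabla v_n|^p\leq\int_{E_n}(\Gamma|v_n|^p+\tau_n^{-p}\alpha_0)\\
+C\Bigl(\int_{E_n}|\nabla\tilde v_n|^p\Bigr)^{1/p}+C\Bigl(\int_{E_n}\Gamma|v_n-\tilde v_n|^p\Bigr)^{1/p}\,.
\end{multline*}
The right hand side tends to $0$ by Proposition~\ref{prop:omega}$(a)$. Thus $(|\nabla v_n|^p)$ is equi-integrable, and so is $(\tau_n^{-p}e(u_n))$.

Now consider
\[
R_n=\tau_n^{1-p}\Bigl(|a[u_n]+a[-u_n]|+\Gamma^{-1/p}\,|\hat b[u_n]+\hat b[-u_n]|\Bigr)\,.
\]
By \eqref{eq:pointwise}, $(R_n^{p'})$ is equi-integrable. On $\{|v_n|+|\nabla v_n|\leq L\}$, the function $R_n$ is bounded by
\[
\tau_n^{1-p}\sup_{|s|+|\xi|\leq L\tau_n}\bigl(|a(x,s,\xi)+a(x,-s,-\xi)|+|b(x,s,\xi)+b(x,-s,-\xi)|+2\alpha_2(x)\bigr)\,,
\]
which tends to $0$ a.e.\ by $(iii)$. The complementary set has measure at most $CL^{-p}$. Hence $R_n\to0$ in measure, and then in $L^{p'}$. It follows that
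\[
\|A(u_n)\|_{-1,p'}=t_n\|A(u_n)+A(-u_n)\|_{-1,p'}=o(\tau_n^{p-1})\,,
\]
which contradicts nonresonance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(a)$ fails, then $(b)$ holds by Lemma~\ref{lem:odd} and Theorem~\ref{thm:index}. If $(b)$ holds, then $A$ is nonresonant by Theorem~\ref{thm:index}, so $(a)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Since $a_\infty,b_\infty$ are odd and $\{|s|+|\xi|=1\}$ is compact, $(iii)$ holds. Let $A_\infty(v)$ be the left hand side of \eqref{eq:limit}. By \eqref{eq:pointwise} and Vitali's theorem,
\[
\tau_n^{1-p}A(\tau_nv_n)\to A_\infty(v)\qquad\text{whenever $\tau_n\to+\infty$ and $v_n\to v$ in $\W$}\,.
\]
So a nontrivial zero $v$ of $A_\infty$ gives case $(a)$ of Theorem~\ref{thm:main}, with $u_n=nv$. Conversely, in case $(a)$ let $\tau_n=\|\nabla u_n\|_p$ and, along a subsequence, $v_n=u_n/\tau_n\rightharpoonup v$. We have $\tau_n^{1-p}\langle A(u_n),v_n-v\rangle\to0$, and the contribution of $\hat b$ tends to $0$. Lemma~\ref{lem:S}, applied to $a_n(x,s,\xi)=\tau_n^{1-p}a(x,\tau_ns,\tau_n\xi)$, gives $v_n\to v$. Thus $\|\nabla v\|_p=1$ and $A_\infty(v)=0$.
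\end{proof}

Here is an application in which there is neither a limit operator nor any symmetry. For data in $\Wd$, see \cite{AT}.

\begin{cor}
Let $\Omega$ be connected and let $\lambda_2$ be the second Ljusternik--Schnirelmann eigenvalue of $-\Delta_p$. Let $g$ be a Carath\'eodory function with $|g(x,s)|\leq\alpha_2(x)+\beta|s|^{p-1}$ and such that, for some constants $\lambda',\lambda''$ and a.e.\ $x$,
\[
\lambda_1<\lambda'\leq\liminf_{|s|\to\infty}\frac{g(x,s)}{|s|^{p-2}s}\leq\limsup_{|s|\to\infty}\frac{g(x,s)}{|s|^{p-2}s}\leq\lambda''<\lambda_2\,.
\]
Then the Dirichlet problem for $-\Delta_pu=g(x,u)+\mu$ has a renormalized solution for every $\mu\in\Mb$.
\end{cor}
\begin{proof}
Take $b=-g$ and $A_t(u)=(1-t)A(u)+t(-\Delta_pu-\lambda'|u|^{p-2}u)$, $0\leq t\leq1$. Suppose that $\tau_n=\|\nabla u_n\|_p\to\infty$ and $\|A_{t_n}(u_n)\|_{-1,p'}=o(\tau_n^{p-1})$. We can write $A_{t_n}(u_n)=-\Delta_pu_n-l_n(x)|u_n|^{p-2}u_n$ with $(l_n)$ bounded in $L^\infty$. Along a subsequence, $l_n\to l$ weakly$^*$ and, by Lemma~\ref{lem:S}, $u_n/\tau_n\to v\neq0$. Then $-\Delta_pv=l|v|^{p-2}v$, with $\lambda'\leq l\leq\lambda''$ a.e.\ on $\{v\neq0\}$.

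If $v$ changes sign, testing with $v^\pm$ shows that the Rayleigh quotient is at most $\lambda''$ on the span of $v^+$ and $v^-$, so $\lambda_2\leq\lambda''$. Otherwise $|v|>0$ by the strong maximum principle, and Picone's inequality \cite{AH} gives $\lambda'\leq\lambda_1$. Both are impossible. Hence $A$ is nonresonant and has the same degree on large balls as the odd map $A_1$. Theorem~\ref{thm:index} concludes the proof.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $p<N$ and $r>1$. Theorem~\ref{thm:main} becomes false if either $L^{N/p,1}$ is replaced by $L^{N/p,r}$ or $L^{N,1}$ is replaced by $L^{N,r}$. More precisely, let $\Omega$ be the unit ball, $l(t)=1/\log(e/t)$, $a=|\xi|^{p-2}\xi$ and
\[
b=\frac{l(|x|)}{|x|^p}\,|s|^{p-2}s\qquad\text{or}\qquad b=\frac{N-p}{2p}\,\frac{l(|x|)}{|x|}\,|\xi|^{p-2}\xi\cdot\frac x{|x|}\,.
\]
The coefficients belong to $L^{N/p,r}$ and $L^{N,r}$ respectively, and $A$ is odd and nonresonant. Yet no $u\in\Tp$ with $M_1(u)<\infty$ and $b[u]\in L^1(\Omega)$ solves $-\Delta_pu+b[u]=\delta_0$ in the sense of distributions.
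\end{rem}
\begin{proof}
Hardy's inequality gives $\langle A(u),u\rangle\geq\frac12\|\nabla u\|_p^p$. If $u$ were such a solution, radial test functions would give, for a.e.\ small $t$,
\[
-\int_{\partial B_t}|\nabla u|^{p-2}\nabla u\cdot\frac x{|x|}\,d\mathcal H^{N-1}=1-\int_{B_t}b[u]\geq\frac12\,.
\]
In the second case this contradicts $b[u]\in L^1$, since $l(t)/t$ is not summable near $0$.

In the first case, let $S_t=B_{2t}\setminus B_t$ and $k^{p-1}=\sigma t^{p-N}$. For small $t$,
\[
\int_{S_t}|\nabla u|^{p-1}\geq\frac t2\,,\qquad\int_{S_t\cap\{|u|<k\}}|\nabla u|^{p-1}\leq Ck^{1/p'}t^{N/p}=C\sigma^{1/p}t\,.
\]
Fix $\sigma$ so that $C\sigma^{1/p}\leq1/4$. Proposition~\ref{prop:omega}$(d)$ then yields $t/4\leq C|S_t\cap\{|u|\geq k\}|^{1/N}$, whence $\int_{S_t}|b[u]|\geq l(t)/C$. Summing over $t=2^{-j}$, we again contradict $b[u]\in L^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:LL}}\label{sect:LL}
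In this section $\Omega$ is connected and of class $C^2$, and
\[
P(v)=-\Delta_pv-\lambda_1|v|^{p-2}v\,.
\]
The eigenvalue $\lambda_1$ is simple and isolated \cite{Anane}. Moreover $\varphi\in C^1(\overline\Omega)$ by \cite{Lieberman}, and $\operatorname{dist}(\cdot,\partial\Omega)\leq C\varphi$ by \cite{Vazquez}. Hardy's inequality therefore gives
\begin{equation}\label{eq:hardy}
\|\zeta/\varphi\|_p\leq C\|\nabla\zeta\|_p\qquad\forall\zeta\in\W\,.
\end{equation}
For $p=2$ the range of $P$ is orthogonal to $\varphi$. The next lemma is a substitute for this fact, in terms of the total variation of $P(v)$.

\begin{lem}\label{lem:orth}
Let $v_n\in\W$ converge to $\varphi$ in measure. Assume that
\[
|\langle P(v_n),\zeta\rangle|\leq\eps_n\|\zeta\|_\infty\qquad\forall\zeta\in\Wb\,,
\]
where $0<\eps_n\to0$. Then $\langle P(v_n),\varphi\rangle=o(\eps_n)$.
\end{lem}
\begin{proof}
We omit the index $n$. For $0<s\leq1/2$, set
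\begin{gather*}
\bar v_s=\min\bigl\{\max\{v,(1-s)\varphi\},(1+s)\varphi\bigr\}\,,\qquad z_s=v-\bar v_s\,,\\
E_s=\{z_s\neq0\}=\{|v-\varphi|>s\varphi\}\,,\qquad X_s=\eps+|E_s|\,.
\end{gather*}
The sets $E_s$ decrease with $s$, and $|E_s|\to0$ as $n\to\infty$ for each fixed $s$. The constants below are independent of $s$ and $n$.

\emph{Step 1: an estimate for $z_s$.} Since $P((1\pm s)\varphi)=0$, testing with $T_k(z_s^\pm)$ shows that $\langle P(\bar v_s),T_k(z_s)\rangle=0$. Subtracting this from $\langle P(v),T_k(z_s)\rangle\leq k\eps$, we obtain
\[
\int_{\{|z_s|<k\}}D_s\leq CkY_s\,,
\]
where
\[
D_s=(|\nabla v|^{p-2}\nabla v-|\nabla\bar v_s|^{p-2}\nabla\bar v_s)\cdot\nabla z_s\,,\qquad Y_s=X_s+\int|z_s|^{p-1}\,.
\]
On $E_s$ we have $|\nabla\bar v_s|\leq C$ and $(|\nabla z_s|+|\nabla\bar v_s|)^{p-2}|\nabla z_s|^2\leq CD_s$. Hence $|\nabla z_s|^p\leq\sigma^p+C\sigma^{-1}D_s$ for $0<\sigma\leq1$, and
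\[
\|\nabla T_k(z_s)\|_p^p\leq\sigma^p|E_s|+C\sigma^{-1}kY_s\,.
\]
In particular $M_1(z_s)\leq CY_s$, so Proposition~\ref{prop:omega}$(b)$ gives
\[
\int|z_s|^{p-1}\leq|E_s|+C\omega(|E_s|)\,Y_s\,.
\]
Fix $s_*>0$. For large $n$ it follows that $Y_s\leq CX_s$ for all $s\in[s_*,1/2]$, and then
\begin{equation}\label{eq:z}
\|\nabla T_k(z_s)\|_p^p\leq C\,(\sigma^p+k/\sigma)\,X_s\qquad\forall k>0\,,\ \forall\sigma\in\,]0,1]\,.
\end{equation}

\emph{Step 2: $|E_s|=o(\eps)$ for each fixed $s$.} Let $s_*\leq s<s+r\leq1/2$ and $0<\eta\leq1$. Take $\sigma=\eta r$ and $k=\sigma^{p+1}$ in \eqref{eq:z}. Since $|z_s|>r\varphi$ on $E_{s+r}$,
\[
E_{s+r}\subseteq\{|T_k(z_s)|>r\varphi\}\cup\{|z_s|\geq k\}\,.
\]
We estimate the first set by \eqref{eq:hardy} and the second by the embedding of $\W$ into $L^{pN'}(\Omega)$, where $N'=N/(N-1)$. The result is
\begin{equation}\label{eq:iter}
|E_{s+r}|\leq C\,X_s\,\bigl[\eta^p+(\eta r)^{-p^2N'}X_s^{N'-1}\bigr]\,.
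\end{equation}
We iterate this in the manner of De Giorgi. Fix $s$ and let
\[
s_*=s/2\,,\qquad s_j=s(1-2^{-j-1})\,,\qquad r_j=s_{j+1}-s_j=2^{-j}r_0\,,\qquad y_j=|E_{s_j}|\,.
\]
Suppose that $|E_s|>\eps$. Then $X_{s_j}\leq2y_j$ for every $j$, so
\[
y_{j+1}\leq C_1y_j\bigl[\eta^p+(\eta r_j)^{-p^2N'}y_j^{N'-1}\bigr]\,.
\]
Let $\rho=2^{-p^2N}$ and fix $\eta$ with $C_1\eta^p\leq\rho/2$. For large $n$ we have $C_1(\eta r_0)^{-p^2N'}y_0^{N'-1}\leq\rho/2$. As $2^{p^2N'}\rho^{N'-1}=1$, induction gives $y_j\leq\rho^jy_0$ for all $j$, which contradicts $y_j>\eps$.

Thus, for each $s$, we have $|E_s|\leq\eps$ when $n$ is large. Using this for $s/2$ and applying \eqref{eq:iter} once more, we get $|E_s|\leq C\eps\,(\eta^p+o(1))$. Since $\eta$ is arbitrary, the claim follows.

\emph{Step 3: conclusion.} Fix $s$. By \eqref{eq:z} and Step~2, $M_1(z_s)\leq C\eps$ for large $n$. We use H\"older's inequality on $\{0<|z_s|<1\}$ and Proposition~\ref{prop:omega}$(b)$ on $\{|z_s|\geq1\}$ to get
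\begin{equation}\label{eq:err}
\int_{E_s}(1+|v|^{p-1}+|\nabla v|^{p-1})\leq C\bigl(|E_s|+|E_s|^{1/p}\eps^{1/p'}+\omega(|E_s|)\,\eps\bigr)=o(\eps)\,.
\end{equation}
Let $\zeta_1=\bar v_s$ and $\zeta_2=\varphi^p/\bar v_s^{\,p-1}$. Since $2/3\leq\varphi/\bar v_s\leq2$, both functions belong to $\Wb$, and $\|\zeta_i-\varphi\|_\infty\leq Cs$. On each of the sets $\{z_s>0\}$ and $\{z_s<0\}$ they are constant multiples of $\varphi$, so $|\zeta_i|+|\nabla\zeta_i|\leq C$ a.e.\ on $E_s$. Since $v=\bar v_s$ outside $E_s$, \eqref{eq:err} yields
\[
|\langle P(v),\varphi\rangle-\langle P(\bar v_s),\zeta_i\rangle|\leq Cs\eps+o(\eps)\,,\qquad i=1,2\,.
\]
Now $\langle P(\bar v_s),\zeta_1\rangle\geq0$ by the variational characterization of $\lambda_1$. On the other hand, Picone's inequality \cite{AH} reads $|\nabla\bar v_s|^{p-2}\nabla\bar v_s\cdot\nabla\zeta_2\leq|\nabla\varphi|^p$, so that
\[
\langle P(\bar v_s),\zeta_2\rangle\leq\int(|\nabla\varphi|^p-\lambda_1\varphi^p)=0\,.
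\]
Therefore $|\langle P(v),\varphi\rangle|\leq Cs\eps+o(\eps)$, and $s$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
As is done for regular data (see e.g.\ \cite{AG}), we approach $\lambda_1$ from a side determined by the hypothesis. Let $\iota\in\{1,-1\}$ be such that
\begin{equation}\label{eq:iota}
\pm\iota\Bigl(\int g_\pm\varphi-\int\varphi\,d\mu\Bigr)>0
\end{equation}
for both choices of the sign. For large $n$, $\lambda_1-\iota/n$ is not an eigenvalue. The odd homogeneous map $P(u)+\frac\iota n|u|^{p-2}u$, being of class $(S)_+$, is then nonresonant and has odd degree. By Lemma~\ref{lem:solv} there is a solution $u_n$ of \eqref{eq:approx}, with $F=0$, $a=|\xi|^{p-2}\xi$ and
\[
b_n(x,s)=-(\lambda_1-\iota/n)|s|^{p-2}s+T_n(g(x,s))\,.
\]
The functions $b_n$, their limit and $-\lambda_1|s|^{p-2}s$ all satisfy $(i)$ with the same data. With $h_n=h(u_n)$, Theorem~\ref{thm:garding} gives
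\[
\int|\nabla T_k(u_n)|^p\leq C(h_n^p+1+k)\qquad\forall k>0\,.
\]
If $(h_n)$ has a bounded subsequence, we conclude by Theorem~\ref{thm:comp}.

Suppose that $h_n\to\infty$. Then $M_1(u_n/h_n)\leq C$, so $(|u_n/h_n|^{p-1})$ is equi-integrable by Proposition~\ref{prop:omega}$(c)$. We have $P(u_n)=\tilde\mu_n$, where
\[
\tilde\mu_n=\mu_n-\Bigl(T_n(g(x,u_n))+\frac\iota n|u_n|^{p-2}u_n\Bigr)dx\,,\qquad|\tilde\mu_n|(\Omega)\leq C\Bigl(1+\frac{h_n^{p-1}}n\Bigr)\,.
\]
Hence Theorem~\ref{thm:transfer} applies with $A=P$. For the truncations $w_n$ given there, $w_n/h_n$ is bounded and bounded away from $0$ in $\W$, and $P(w_n/h_n)\to0$. Since $P$ is of class $(S)_+$ and $\lambda_1$ is simple, a subsequence of $(w_n/h_n)$ converges to $t\varphi$ with $t\neq0$. As $|\{w_n\neq u_n\}|\to0$, we may assume that $v_n=u_n/(th_n)\to\varphi$ a.e.

Lemma~\ref{lem:orth}, with $\eps_n=C(h_n^{1-p}+1/n)$, gives $\int\varphi\,d\tilde\mu_n=o(1+h_n^{p-1}/n)$. Let $\pm$ be the sign of $t$. Then
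\[
\int\varphi\,d\mu_n\to\int\varphi\,d\mu\,,\quad\int T_n(g(x,u_n))\varphi\to\int g_\pm\varphi\,,\quad\int|v_n|^{p-2}v_n\varphi\to\int\varphi^p\,,
\]
and therefore
\[
\pm\iota\Bigl(\int g_\pm\varphi-\int\varphi\,d\mu\Bigr)+|t|^{p-1}\,\frac{h_n^{p-1}}n\int\varphi^p=o\Bigl(1+\frac{h_n^{p-1}}n\Bigr)\,.
\]
This contradicts \eqref{eq:iota}.
\end{proof}

\section{Truncations of renormalized solutions}\label{sect:trunc}
Whatever the value of $\delta$, the number $h=h(u)$ satisfies $|\{|u|>h\}|\leq\delta$. If $h>0$, it also satisfies $|\{|u|\geq h\}|\geq\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:garding}]
Let $y(t)=\int|\nabla T_t(u)|^p$. From \eqref{eq:energy} and $(i)$ we get
\begin{multline*}
\nu\,y(t)\leq t\,(|\mu|(\Omega)+\|\alpha_2\|_1)+\|\alpha_0\|_1+\|F\|_{p'}\,y(t)^{1/p}\\
+\int_{\{|u|<t\}}\bigl((\gamma^p+c)|u|^p+d\,|u|\,|\nabla u|^{p-1}\bigr)+t\int_{\{|u|\geq t\}}Q(u)\,.
\end{multline*}
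By Young's inequality there is $C_0$, depending only on the data in $(i)$, such that
\[
y(t)\leq C_0\Bigl(tm+m^{p'}+\int\Gamma|T_t(u)|^p+t\int_{\{|u|\geq t\}}Q(u)\Bigr)\,.
\]
Choose $\delta\in\,]0,|\Omega|[$ with $4C_0\,\omega(\delta)\leq1$, and let $t\geq k>h=h(u)$. Proposition~\ref{prop:omega}, with $E=\{|u|>h\}$, gives
\[
\int\Gamma|T_t(u)|^p\leq h^p\|\Gamma\|_1+\omega(\delta)\,y(t)\,,\qquad\int_{\{|u|\geq t\}}Q(u)\leq\omega(\delta)\,M_k(u)\,.
\]
Dividing by $t$ and taking the supremum over $t\geq k$, we find
\[
M_k(u)\leq C_0\Bigl(m+\frac{m^{p'}+h^p\|\Gamma\|_1}k\Bigr)+\frac12M_k(u)\,.
\]
Since $M_k(u)$ is finite and $y(k)\leq kM_k(u)$, the assertion follows for $k>h$. It extends to $k\leq h$, because $y$ is nondecreasing and $hm\leq h^p+m^{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We omit the index $n$. By assumption $\eps=m/h^{p-1}\to0$, and in particular $h\to\infty$.

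\emph{Step 1: the choice of the level.} By Theorem~\ref{thm:garding}, for large $n$,
\[
\int|\nabla T_{h/\eps}(u)|^p\leq Ch^p\,.
\]
The number of disjoint intervals of the form $]k,2k[$ that fit into $[\eps^{-1/4}h,\eps^{-1/2}h]$ tends to infinity. Selecting the one which carries the least energy, we obtain $k=k_n$ with
\begin{equation}\label{eq:k}
h=o(k)\,,\qquad km=o(h^p)\,,\qquad\int_{\{k<|u|<2k\}}|\nabla u|^p=o(h^p)\,.
\end{equation}
Let $w=T_{2k}(u)$. Then $\|\nabla w\|_p\leq Ch$ and $\int e(w)\leq Ch^p$. By Poincar\'e's inequality,
\[
\delta h^p\leq\|w\|_p^p\leq C\|\nabla w\|_p^p\,,\qquad|\{|u|>k\}|\leq C(h/k)^p\to0\,.
\]
This proves the first two assertions. From \eqref{eq:k} and Proposition~\ref{prop:omega}$(a)$ we also infer that
\begin{equation}\label{eq:tail}
\int_{\{|u|>k\}}e(w)=o(h^p)\,.
\end{equation}

\emph{Step 2: test functions of height comparable with $k$.} We claim that, for each fixed $L\geq1$,
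\begin{equation}\label{eq:bounded}
\sup\bigl\{|\langle A(w),v\rangle|:\ v\in\W\,,\ \|\nabla v\|_p\leq Lh\,,\ \|v\|_\infty\leq Lk\bigr\}=o(h^p)\,.
\end{equation}
Let $\theta=\theta_k(u)$. Since $\|\nabla\theta\|_p\leq Ch/k$, both $\theta v$ and $(1-\theta)v$ have norm at most $CLh$ in $\W$. The function $\theta v$ vanishes on $\{|u|\geq2k\}$, and $w=u$ elsewhere. So \eqref{eq:R1} and \eqref{eq:k} give
\begin{align*}
|\langle A(w),\theta v\rangle|&=\Bigl|\int\theta v\,d\mu_d+\int F\cdot\nabla(\theta v)+\int(\hat b[u]-b[u])\,\theta v\Bigr|\\
&\leq CLm\,(k+h)=o(h^p)\,.
\end{align*}
The function $(1-\theta)v$ vanishes on $\{|u|\leq k\}$, so $\langle A(w),(1-\theta)v\rangle=o(h^p)$ by \eqref{eq:local} and \eqref{eq:tail}. This proves \eqref{eq:bounded}.

\emph{Step 3: arbitrary test functions.} Choose $z\in\W$ with
\[
\|\nabla z\|_p=h\,,\qquad\langle A(w),z\rangle=h\,\|A(w)\|_{-1,p'}\,.
\]
Fix $L\geq1$; the constants $C$ below do not depend on $L$. We show that $w$ has little energy where $|z|>Lk$. Let
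\[
\eta=\frac{|T_{Lk}(z)|}{Lk}\,.
\]
Then $0\leq\eta\leq1$, $\eta=1$ on $\{|z|>Lk\}$ and $\|\nabla\eta\|_p\leq h/(Lk)\to0$. For every $\sigma>0$, Proposition~\ref{prop:omega}$(a)$ gives
\[
\int\eta\,\Gamma|w|^p\leq C\bigl(\sigma+\omega(|\{\eta>\sigma\}|)\bigr)h^p\,.
\]
Since $\eta\to0$ in measure, $\int\eta\,\Gamma|w|^p=o(h^p)$. By \eqref{eq:pointwise} and H\"older's inequality, also $\int\eta\,|\hat b[w]|\,|w|=o(h^p)$.

We have $\|\eta w\|_\infty\leq2k$ and $\|\nabla(\eta w)\|_p\leq Ch$, so $\langle A(w),\eta w\rangle=o(h^p)$ by \eqref{eq:bounded}. Therefore
\begin{align*}
\nu\int\eta\,|\nabla w|^p&\leq\langle A(w),\eta w\rangle+\int\eta\,\bigl(\alpha_0+\Gamma|w|^p+|\hat b[w]|\,|w|\bigr)+2k\,\|a[w]\|_{p'}\|\nabla\eta\|_p\\
&\leq\Bigl(\frac CL+o(1)\Bigr)h^p\,,
\end{align*}
and consequently
\[
\int_{\{|z|>Lk\}}e(w)\leq\int\eta\,e(w)\leq\Bigl(\frac CL+o(1)\Bigr)h^p\,.
\]
Finally, apply \eqref{eq:bounded} to $T_{Lk}(z)$ and \eqref{eq:local} to $z-T_{Lk}(z)$. We obtain
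\[
\limsup_n\,\frac{\|A(w)\|_{-1,p'}}{h^{p-1}}=\limsup_n\,\frac{\langle A(w),z\rangle}{h^p}\leq CL^{-1/p'}\,.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\section{The passage to the limit}\label{sect:limit}
It remains to prove Theorem~\ref{thm:comp}. The methods are known: Step~1 follows \cite{BM}, and the other steps adapt the stability arguments of \cite{DMOP,Malusa} (see also \cite{GM}). We give the details required by hypothesis $(i)$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Set $V_n=a[u_n]-F-G$ and $g_n=T_n(f)-b_n[u_n]$. Both sequences are equi-integrable by Proposition~\ref{prop:omega}$(c)$, and \eqref{eq:approx} becomes
\begin{equation}\label{eq:Vn}
\int V_n\cdot\nabla v=\int(g_n+\rho_{n,+}-\rho_{n,-})\,v\qquad\forall v\in\Wb\,.
\end{equation}
By Rellich's theorem, a diagonal argument and \eqref{eq:level}, a subsequence of $(u_n)$ converges a.e.\ to some $u\in\Tp$. Moreover $T_k(u_n)\rightharpoonup T_k(u)$ in $\W$ for all $k$, and $M_1(u)<\infty$.

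\emph{Step 1: convergence of the gradients.} Fix $k>0$ and $0<\sigma<1$. The functions
\[
\zeta_n=T_\sigma(u_n-T_k(u))=T_\sigma(T_{k+1}(u_n)-T_k(u))
\]
converge weakly in $\W$ to $\zeta=T_\sigma(u-T_k(u))$. Let
\[
D_n=\bigl[a[u_n]-a(x,u_n,\nabla T_k(u))\bigr]\cdot\nabla(u_n-T_k(u))\geq0\,.
\]
Taking $v=\zeta_n$ in \eqref{eq:Vn}, we get
\[
\int_{\{|u_n-T_k(u)|<\sigma\}}D_n\leq C\sigma+\int\bigl[F+G-a(x,T_{k+1}(u_n),\nabla T_k(u))\bigr]\cdot\nabla\zeta_n\,.
\]
The term in brackets converges strongly in $L^{p'}$. So the upper limit of the left hand side is at most $C\sigma+C_k\|\nabla\zeta\|_p$, which tends to $0$ with $\sigma$. Since $|\{|u_n-u|\geq\sigma\}|\to0$, it follows that $D_n\to0$ in measure on $\{|u|<k\}$. By Lemma~\ref{lem:S}$(a)$, along a further subsequence, $\nabla u_n\to\nabla u$ a.e.\ in $\Omega$.

Hence $V_n\to V=a[u]-F-G$ and $g_n\to g=f-b[u]$ in $L^1$, and \eqref{eq:Vn} gives
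\begin{equation}\label{eq:distr}
\int V\cdot\nabla\phi=\int g\,\phi+\int\phi\,d\mu_s\qquad\forall\phi\in C_c^\infty(\Omega)\,.
\end{equation}

\emph{Step 2: the energy at high levels.} Let $\phi\in C^1(\R^N)$ be nonnegative and take $v=\pm(1-\theta_j(u_n^\pm))\,\phi$ in \eqref{eq:Vn}. Dropping a nonpositive term, we find
\[
\frac1j\int_{\{j<\pm u_n<2j\}}\phi\,V_n\cdot\nabla u_n\leq\int\phi\,\rho_{n,\pm}+\int_{\{|u_n|>j\}}\bigl(|g_n|\,\phi+|V_n|\,|\nabla\phi|\bigr)\,.
\]
By \eqref{eq:level}, \eqref{eq:Lambda} and equi-integrability,
\begin{equation}\label{eq:high}
\limsup_j\,\limsup_n\int\phi\,\Lambda_{j,\pm}(u_n)\leq\int\phi\,d\mu_s^\pm\,.
\end{equation}

\emph{Step 3: proof of \eqref{eq:R1}.} Let $v\in\Wb$ vanish a.e.\ on $\{|u|\geq k\}$. We must show that $\int V\cdot\nabla v=\int gv$. Given $\sigma>0$, choose a compact set $K\subseteq\Omega$ of zero $p$-capacity with $|\mu_s|(\Omega\setminus K)<\sigma$. Then choose $\psi\in C_c^\infty(\Omega)$ with $0\leq\psi\leq1$, $\psi=1$ on $K$ and $\|\nabla\psi\|_p<\sigma$. Put $v_\sigma=(1-\psi)v$ and test \eqref{eq:Vn} with $\theta_j(u_n)v_\sigma$, where $j>k$:
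\begin{multline*}
\Bigl|\int\theta_j(u_n)\,(V_n\cdot\nabla v_\sigma-g_nv_\sigma)\Bigr|\\
\leq\|v\|_\infty\int(1-\psi)\Bigl(\rho_{n,+}+\rho_{n,-}+\frac1j\,|V_n\cdot\nabla u_n|\,\chi_{\{j<|u_n|<2j\}}\Bigr)\,.
\end{multline*}
The sequence $(\theta_j(u_n)V_n)$ is bounded in $L^{p'}$ and converges a.e., hence weakly. As $\theta_j(u)=1$ on $\{|u|<k\}$, the left hand side tends to $|\int(V\cdot\nabla v_\sigma-gv_\sigma)|$, which does not depend on $j$. Letting $n\to\infty$ and then $j\to\infty$, we deduce from \eqref{eq:Lambda} and \eqref{eq:high} that
\[
\Bigl|\int(V\cdot\nabla v_\sigma-gv_\sigma)\Bigr|\leq2\|v\|_\infty\int(1-\psi)\,d|\mu_s|\leq2\sigma\|v\|_\infty\,.
\]
As $\sigma\to0$, we have $v_\sigma\to v$ in $\W$ with $|v_\sigma|\leq|v|$. Since $V\chi_{\{|u|<k\}}\in L^{p'}$, \eqref{eq:R1} follows.

\emph{Step 4: proof of \eqref{eq:R2}.} By Fatou's lemma and \eqref{eq:high},
\[
\limsup_j\int\phi\,\Lambda_{j,\pm}(u)\leq\int\phi\,d\mu_s^\pm
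\]
for all nonnegative $\phi\in C^1(\R^N)$. Regard $\Lambda_{j,\pm}(u)\,dx$ as measures on $\overline\Omega$, and let $\sigma_\pm$ be their weak$^*$ limits along a common subsequence. Then $0\leq\sigma_\pm\leq\mu_s^\pm$. Take $v=\theta_j(u)\phi$ in \eqref{eq:R1}, with $\phi\in C_c^\infty(\Omega)$, and use \eqref{eq:Lambda}. In the limit,
\[
\int V\cdot\nabla\phi=\int g\,\phi+\int\phi\,d(\sigma_+-\sigma_-)\,.
\]
Comparison with \eqref{eq:distr} gives $\mu_s^+-\sigma_+=\mu_s^--\sigma_-$. These two measures are mutually singular, so both vanish.

Thus the nonnegative measures $\Lambda_{j,\pm}(u)\,dx$ converge weakly$^*$ on $\overline\Omega$ to $\mu_s^\pm$. The limits do not charge $\partial\Omega$, so the convergence extends to all bounded continuous functions on $\Omega$. Together with \eqref{eq:Lambda}, this is \eqref{eq:R2}.
\end{proof}

\end{document}
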